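\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\mpar}[1]{\par\medskip\noindent\textbf{#1.}\quad}

\title{Optimal Approximation of $k$-Regret Minimizing Sets\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,\eps)$-regret set of a database of $n$ items with $d$ nonnegative attributes is a subset whose best item, under every linear preference, scores at least $1-\eps$ times the $k$-th best item of the database. Known algorithms that approximate the smallest such set either take time exponential in $d$ or lose a factor of at least $d$ in size. Agarwal, Kumar, Sintos and Suri [SEA 2017] asked what can be guaranteed without an exponential dependence on $d$.

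We determine the answer, including the leading constant. Suppose that the output may lose a further factor $1-\delta$ in score, and let $I(\delta)=\delta+(1-\delta)\ln(1-\delta)\approx\delta^2/2$. For every fixed $k$, we give a deterministic algorithm, polynomial in $n$, $d$ and $1/\delta$, that approximates the minimum size within a factor $k\ln(nd)/I(\delta)$, up to one extra item. For all fixed $k$ and $0<\delta<\min\{\eps,1/2\}$, improving this ratio by any constant factor is NP-hard. A variant for $k=1$ runs in time near-linear in $nd$ when the optimum is small. If $k$ is unbounded as well, then even a ratio of $n^{1-\gamma}$ is out of reach.
\end{abstract}

\section{Introduction}

A database often has to be summarized for users whose preferences are unknown. Nanongkai et al.~\cite{NSLLX} proposed to keep a small subset in which every user finds an item almost as good as her favorite. Chester et al.~\cite{CTVW} relaxed the benchmark from her favorite to her $k$-th favorite. Such summaries are most needed when there are many attributes, since the skyline then tends to contain most of the data. Recent applications have more than a hundred attributes~\cite{LLOW}.

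The theory, however, has been developed for constant dimension. Agarwal, Kumar, Sintos and Suri~\cite{AKSS} showed that if $s$ items achieve regret ratio $\eps$, then $O(s\log s)$ items with regret ratio $t\eps$ can be computed for any constant $t>1$. Their algorithm discretizes the space of preferences, and its running time contains a factor $1/\eps^{d-1}$. They asked whether provable guarantees are possible without such factors. For fixed $k$, one can avoid the discretization by iterative reweighting~\cite{Cla,BG}, but then the approximation ratio is linear in $d$.

In this paper we show that the true price of the dimension is logarithmic. For each fixed $k$, the problem has a sharp threshold of approximability, analogous to the threshold $\ln n$ for set cover~\cite{Fei,DS}, and a greedy algorithm attains it.

\mpar{Our Model}
Let $\XX$ be the nonnegative orthant of $\mathbb{R}^d$, and let $\PP$ consist of $n$ points of $\XX$, with repetitions allowed. We assume $n,d\ge2$ and $1\le k\le n$. The dimension is part of the input, and no hidden constant depends on it. We write $[m]=\{1,\dots,m\}$, and inequalities between vectors are coordinatewise.

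The \emph{score} of a point $p$ under a \emph{preference} $u\in\XX$ is $\dotp{u}{p}$. Let $\omega_k(u,\PP)$ be the $k$-th largest score in $\PP$. A nonempty set $\QQ\subseteq\PP$ is a \emph{$(k,\eps)$-regret set} if
\[
\omega_1(u,\QQ)\ \ge\ (1-\eps)\,\omega_k(u,\PP)\qquad\text{for all }u\in\XX .
\]
The least such $\eps\ge0$ is the \emph{regret ratio} $\ell_k(\QQ)$. The regret minimizing set (RMS) problem has two versions. In \emph{min-size}, we are given $\eps$ and want a $(k,\eps)$-regret set of the least size $s_\eps$. In \emph{min-error}, we are given $r$ and want a set of at most $r$ points with the least regret ratio $\ell(r)$.

As in~\cite{AKSS}, we study bicriteria approximations. An algorithm has \emph{slack} $\delta\in(0,1)$ if it returns a $(k,\eps\oplus\delta)$-regret set, where
\[
\eps\oplus\delta=1-(1-\eps)(1-\delta)\le\eps+\delta .
\]
Its size is still compared with $s_\eps$. Throughout the paper, $0\le\eps<1$ and
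\[
\alpha=1-\eps,\qquad \beta=1-\delta,\qquad I=I(\delta)=\delta-\beta\ln(1/\beta).
\]
The function $I$ is the exponent in the lower tail of the Poisson distribution. From $I(\delta)=\sum_{i\ge2}\delta^i/(i(i-1))$ we get $\delta^2/2\le I\le\delta^2$.

\mpar{Our results}
We prove the following.

\medskip
(I) Fix $k\ge1$ and $0<\delta<\eps<1$, with $\delta<1/2$ if $k\ge2$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm with slack $\delta$ has approximation ratio $(1-\gamma)\,k\ln(nd)/I(\delta)$ for a constant $\gamma>0$ (Theorem~\ref{thm:hard}). In particular, without slack no ratio $O(\log(nd))$ is possible.

\medskip
(II) For all $k$, $\eps$ and $\delta$, a deterministic algorithm with slack $\delta$ returns at most
\[
1+\frac{k\ln(nd)}{I(\delta)}\,s_\eps
\]
points, in time $n^k$ times a polynomial in the input length and $1/\delta$ (Theorem~\ref{thm:alg}). This matches (I). The output also has size $O(k(\log n+\delta^{-2}\log d)\,s_\eps)$, which is the better bound when $n$ is much larger than $d$ and $\delta$ is small.

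In the terms of~\cite{AKSS}, for every $t\in(1,2)$ and every sufficiently small $\eps$, the best polynomial-time ratio for computing $(k,t\eps)$-regret sets is
\[
(2+O(\eps))\,\frac{k\ln(nd)}{(t-1)^2\eps^2}.
\]

\medskip
(III) For $k=1$, a randomized version finds a set of expected size $O((\log n+\delta^{-2}\log d)\,s_\eps)$ in expected time $nd\,(s_\eps/\delta)^2\log^{O(1)}(nd)$ (Theorem~\ref{thm:fast}). We also obtain an algorithm for min-error (Corollary~\ref{cor:err}).

\medskip
(IV) The exponential dependence on $k$ cannot be removed. Under the Exponential Time Hypothesis, no algorithm with running time $f(k)(nd)^{o(k)}$ finds $n^{1-\gamma}s_0$ points with regret ratio below $1/2$ (Theorem~\ref{thm:k}).

\section{High-Dimensional RMS is Hard to Approximate}
\label{sec:hard}

We first restate the problem without preferences, in a form that the algorithm will also use. We then give the reduction for fixed $k$, and finally treat unbounded $k$.

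\subsection{Regret sets as covers}

A \emph{group} is a set of $k$ points of $\PP$. We say that $\QQ$ \emph{$\alpha$-covers} a group $S$ if $x\ge\alpha y$ for some $x\in\conv(\QQ)$ and $y\in\conv(S)$. The following lemma is well known for $k=1$; see, e.g.,~\cite{DY}.

\begin{lemma}\label{lem:dual}
A nonempty set $\QQ\subseteq\PP$ is a $(k,\eps)$-regret set if and only if it $(1-\eps)$-covers every group.
\end{lemma}

\begin{proof}
We have $\omega_k(u,\PP)=\max_S\min_{p\in S}\dotp{u}{p}$, where $S$ ranges over the groups. So $\QQ$ is a $(k,\eps)$-regret set if and only if every group $S$ satisfies
\[
\min_{u\in\XX,\ \|u\|_1=1}\ \max_{q\in\QQ,\ p\in S}\ \dotp{u}{q-\alpha p}\ \ge\ 0 .
\]
By the minimax theorem, this holds exactly when some convex combination of the vectors $q-\alpha p$ is nonnegative. These combinations form the set $\conv(\QQ)-\alpha\conv(S)$.
\end{proof}

\subsection{Reduction for fixed $k$}

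Fix $k$ and rational numbers $0<\delta<\eps<1$, with $\delta<1/2$ if $k\ge2$. Thus $\alpha<\beta$. Fix also a rational $\gamma\in(0,1/4)$.

The reduction follows the outline of the set cover reductions in~\cite{LY,Fei,Mos}, with three changes. First, a solution fails here as soon as its coverage falls a $\delta$ fraction below average, and a gadget for this event produces the constant $I(\delta)$. Second, we spread the points of any small solution evenly over $k$ blocks of coordinates, which gains a factor $k$. Third, in RMS the points that do the covering must themselves be covered. For this we add a few helper points, which are too weak to be used for anything else.

\mpar{Label cover}
A \emph{projection game} consists of a bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a possibly partial map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling of the vertices by $\Sigma$ satisfies $e$ if $\pi_e$ maps the label of its left endpoint to the label of its right endpoint. The \emph{value} of the game is the largest fraction of edges satisfied by one labeling. We use the following result of Dinur and Steurer~\cite{DS}, which builds on~\cite{MR}. It holds with any constant in place of the exponent $3$.

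\begin{theorem}[\cite{DS}]\label{thm:DS}
Given a projection game of size $N$, with $|E|\le N$ and $\Sigma\subseteq[N]$, it is NP-hard to distinguish value $1$ from value at most $(\log N)^{-3}$.
\end{theorem}

We assume that $N$ is large. The first ingredient is the gadget, which is constructed in Appendix~\ref{app}. It also fixes the constant $D$ used below.

\begin{lemma}\label{lem:gadget}
There is a constant $D=D(\eps,\delta,\gamma)\ge2$ with the following property. Let $c$ be large and let $c<W\le c^{O(1)}$. In time $e^{O(c\log c)}$ one can construct a multiset $Y$ of vectors in $[D]^W$, with
\[
|Y|\le \exp\bigl((1+\gamma)\,Ic/D\bigr),
\]
such that for every $T\subseteq[W]$ with $|T|\le c$ and every $\tau:T\to[D]$, some distribution on $Y$ satisfies
\begin{enumerate}
\item[(i)] $\Pr[y_w=\tau(w)]<\beta/D$ for all $w\in T$, and
\item[(ii)] $\Pr[y_w=j]<\beta/(\alpha D)$ for all $w\in[W]$ and $j\in[D]$.
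\end{enumerate}
\end{lemma}

Choose an integer $c=\Theta(\sqrt{\log N})$ such that
\begin{equation}\label{eq:c}
\gamma Ic^2/D\ \ge\ (4D+9)\ln N,\qquad\text{and set}\qquad L=kc^2 .
\end{equation}
The second ingredient is a splitter in the style of~\cite{NSS}.

\begin{lemma}\label{lem:split}
In polynomial time one can construct an integer $W$ with $c<W\le c^{O(1)}$ and a family $F$ of $N^{o(1)}$ maps $\Sigma\to[k]\times[c]\times[W]$ with the following property. For every $T\subseteq\Sigma$ with $|T|\le L$, some $f\in F$ is injective on $T$ and maps at most $c$ elements of $T$ into each set $\{i\}\times\{b\}\times[W]$.
\end{lemma}

\begin{proof}
Let $W$ be the $(L^2\lceil\log_2N\rceil)$-th prime. A member of $F$ is given by a prime $p\le W$ and a partition of $[W]$ into $kc$ consecutive, possibly empty intervals, indexed in order by $[k]\times[c]$. It maps $\zeta$ to $(i,b,w)$, where $w=1+(\zeta\bmod p)$ and $(i,b)$ is the index of the interval containing $w$. Hence $|F|\le W(W+1)^{kc}=e^{O(c\log c)}=N^{o(1)}$.

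The product of the positive differences of elements of $T$ is at most $N^{L^2/2}$, so some prime $p\le W$ does not divide it. The elements of $T$ are distinct modulo $p$. Since $|T|\le kc\cdot c$, we can choose the intervals so that each receives at most $c$ of them.
\end{proof}

\mpar{Variables and tests}
Let $A=[D]\times E$ be the set of \emph{variables}. We regard $(j,e)$ as a clone of the left endpoint of $e$. A \emph{test} $t$ consists of edges $e_1,\dots,e_D$ with a common right endpoint, together with variables $a_j=(j,e_j')$ for $j\in[D]$, where $e_j'$ has the same left endpoint as $e_j$. Edges may repeat, but the $D$ variables of a test are distinct. There are at most $N^{2D}$ tests. We write $\pi_{t,j}=\pi_{e_j}$.

\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item[(i)] If the game has value $1$, then there is a map $\phi:A\to\Sigma$ such that, for every test $t$, the $D$ labels $\pi_{t,j}(\phi(a_j))$ are defined and equal.
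\item[(ii)] Suppose the game has value at most $(\log N)^{-3}$, and let $\Lambda_a\subseteq\Sigma$, for $a\in A$, be lists of total size at most $L|E|/(1+\gamma)$. Then for some test $t$, the $D$ sets $\pi_{t,j}(\Lambda_{a_j})$ are pairwise disjoint and have total size at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), give each clone the label of its vertex in a satisfying labeling.

For (ii), draw a test as follows. Pick a right vertex $v$ with probability proportional to its degree. Independently for each $j$, pick a uniform edge $e_j$ at $v$ and then a uniform edge $e_j'$ at the left endpoint of $e_j$. Both $e_j$ and $e_j'$ are uniform in $E$. So $\sum_j|\Lambda_{a_j}|$ has expectation at most $L/(1+\gamma)$, and it is at most $L$ with probability at least $\gamma/(1+\gamma)$.

Fix $j\ne j'$. Let $\theta$ be the probability that $\Lambda_{a_j}$ and $\Lambda_{a_{j'}}$ both have size at most $L$ and their projections meet. Label the vertices of the game independently. A left vertex picks a uniform incident edge $e'$ and takes a uniform element of $\Lambda_{(j,e')}$. A right vertex $v$ draws $e_{j'}$ and $a_{j'}$ as above and takes the image under $\pi_{e_{j'}}$ of a uniform element of $\Lambda_{a_{j'}}$. Undefined labels are chosen arbitrarily. This labeling satisfies an expected fraction at least $\theta/L^2$ of the edges. Hence $\theta\le L^2/(\log N)^3=o(1)$, and a union bound over the pairs $j,j'$ finishes the proof.
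\end{proof}

\mpar{Construction}
Let $M=N^2$. A \emph{cell} is a tuple $G=(m,t,f,r)$, where $m\in[M]$, $t$ is a test, $f\in F$ and $r\in[LN]$. We say that $G$ lies in \emph{copy} $m$. Each cell has $k$ \emph{blocks} $(G,1),\dots,(G,k)$. Each block has its own $|Y|^c$ coordinates, indexed by the tuples $(y^1,\dots,y^c)\in Y^c$. The set $\PP$ has four kinds of points. All entries that are not specified are zero.
\begin{enumerate}
\item \emph{Targets.} For each block, the point $p_{G,i}$ equals $1/\alpha$ on all coordinates of $(G,i)$.
\item \emph{Label points.} There is a point $q_{m,a,\sigma}$ for each $m\in[M]$, $a=(j,e)\in A$ and $\sigma\in\Sigma$. Consider each cell $G=(m,t,f,r)$ such that $a$ is the $j$-th variable of $t$ and $\pi_{t,j}(\sigma)$ is defined, and let $f(\pi_{t,j}(\sigma))=(i,b,w)$. The point equals $D$ on those coordinates of $(G,i)$ that have $y^b_w=j$.
\item \emph{Label helpers.} For each $a$ and $\sigma$, there is a point $h_{a,\sigma}=\alpha\sum_{m}q_{m,a,\sigma}$.
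\item \emph{Pair helpers,} present only if $k\ge2$. Number the cells with binary strings of a common length $O(\log N)$. There is one point for each bit position and each pair $(i_0,i_1)\in[k]^2$. In every cell $G$, it equals $1/2$ on the block $(G,i_z)$, where $z$ is the bit of $G$ in that position.
\end{enumerate}
There are at most $N^{2D+4}$ blocks and at most $N^{2D+5}$ points. Since $|Y|^c=N^{O(1)}$, the construction takes polynomial time. By Lemma~\ref{lem:gadget} and~\eqref{eq:c},
\begin{equation}\label{eq:size}
\ln(nd)\ \le\ (4D+9)\ln N+(1+\gamma)\frac{Ic^2}{D}\ \le\ (1+2\gamma)\frac{IL}{kD}.
\end{equation}

\begin{lemma}\label{lem:yes}
If the game has value $1$, then $s_\eps\le(1+\gamma)MD|E|$.
\end{lemma}

\begin{proof}
Take $\phi$ from Lemma~\ref{lem:tests}(i). Let $\QQ$ consist of the $MD|E|$ points $q_{m,a,\phi(a)}$ and all the helpers. There are at most $ND|E|+O(\log N)\le\gamma MD|E|$ helpers. By Lemma~\ref{lem:dual}, it suffices to show that $\QQ$ $\alpha$-covers every group $S$.

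This is clear if $S$ contains a helper. If $S$ contains a label point, use $h_{a,\sigma}\ge\alpha q_{m,a,\sigma}$. If $S$ contains targets $p_{G,i}$ and $p_{G',i'}$ with $G\ne G'$, take a bit position in which $G$ and $G'$ differ. One of the pair helpers for this position is at least $\alpha(p_{G,i}+p_{G',i'})/2$.

In the remaining case, $S=\{p_{G,1},\dots,p_{G,k}\}$ for a cell $G=(m,t,f,r)$. Let $\zeta$ be the common value of the labels $\pi_{t,j}(\phi(a_j))$, and let $f(\zeta)=(i,b,w)$. On each coordinate of $(G,i)$, the point $q_{m,a_j,\phi(a_j)}$ with $j=y^b_w$ equals $D$. Therefore $\frac1D\sum_jq_{m,a_j,\phi(a_j)}\ge\alpha p_{G,i}$.
\end{proof}

\begin{lemma}\label{lem:no}
If the game has value at most $(\log N)^{-3}$, then $s_{\eps\oplus\delta}>ML|E|/(1+\gamma)$.
\end{lemma}

\begin{proof}
Let $\QQ$ have at most $ML|E|/(1+\gamma)$ points. Each target and each label point belongs to one copy, so some copy $m$ has at most $L|E|/(1+\gamma)$ of its points in $\QQ$. Apply Lemma~\ref{lem:tests}(ii) to the lists $\Lambda_a=\{\sigma\mid q_{m,a,\sigma}\in\QQ\}$, and let $t$ be the resulting test. Let $T$ be the union of the sets $\pi_{t,j}(\Lambda_{a_j})$. Each $\zeta\in T$ lies in exactly one of these sets; call its index $j(\zeta)$. Choose $f$ for $T$ by Lemma~\ref{lem:split}. Fewer than $LN$ targets of copy $m$ are in $\QQ$, so we can choose $r$ such that $\QQ$ contains no target of the cell $G=(m,t,f,r)$.

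For $(i,b)\in[k]\times[c]$, let $T_{i,b}$ be the set of all $w$ such that $f(\zeta)=(i,b,w)$ for some $\zeta\in T$. This $\zeta$ is unique, and we put $\tau_{i,b}(w)=j(\zeta)$. Since $|T_{i,b}|\le c$, Lemma~\ref{lem:gadget} gives a distribution $\mu_{i,b}$ on $Y$ for $T_{i,b}$ and $\tau_{i,b}$. Let $u$ be the preference that equals the product distribution $\mu_{i,1}\times\dots\times\mu_{i,c}$ on the block $(G,i)$, for each $i\in[k]$, and is zero outside $G$.

Each of the $k$ targets of $G$ has score $1/\alpha$, so $\omega_k(u,\PP)\ge1/\alpha$. We claim that every point of $\QQ$ has score less than $\beta$.
\begin{itemize}
\item A target in $\QQ$ has score $0$, and a pair helper has score $1/2<\beta$.
\item A label point has score $0$ unless it is of the form $q_{m,a_j,\sigma}$ with $\pi_{t,j}(\sigma)$ defined. In that case its score is $D\Pr_{\mu_{i,b}}[y_w=j]$, where $(i,b,w)=f(\pi_{t,j}(\sigma))$. If the point is in $\QQ$, then $w\in T_{i,b}$ and $\tau_{i,b}(w)=j$, so its score is less than $\beta$ by Lemma~\ref{lem:gadget}(i).
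\item The score of $h_{a,\sigma}$ is $\alpha$ times the score of $q_{m,a,\sigma}$. It is less than $\beta$ by Lemma~\ref{lem:gadget}(ii).
\end{itemize}
Thus $\omega_1(u,\QQ)<\beta\le\alpha\beta\,\omega_k(u,\PP)$, and $\QQ$ is not a $(k,\eps\oplus\delta)$-regret set.
\end{proof}

By~\eqref{eq:size}, the ratio of the bounds in Lemmas~\ref{lem:no} and~\ref{lem:yes} is
\[
\frac{L}{(1+\gamma)^2D}\ \ge\ \frac{k\ln(nd)}{(1+\gamma)^2(1+2\gamma)\,I}\ \ge\ (1-4\gamma)\,\frac{k\ln(nd)}{I}.
\]
Replacing $\gamma$ by $\gamma/4$ gives the lower bound.

\begin{theorem}\label{thm:hard}
Fix $k\ge1$, $\gamma\in(0,1)$ and rational numbers $0<\delta<\eps<1$, with $\delta<1/2$ if $k\ge2$. Given $\PP$ and a number $r$, it is NP-hard to distinguish
\[
s_\eps\le r\qquad\text{from}\qquad s_{\eps\oplus\delta}>(1-\gamma)\,\frac{k\ln(nd)}{I(\delta)}\,r .
\]
\end{theorem}

An algorithm without slack has slack $\delta$ for every $\delta>0$, and $I(\delta)\to0$ as $\delta\to0$. This has the following consequence.

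\begin{corollary}
Fix $k\ge1$ and a rational $\eps\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, a $(k,\eps)$-regret set of size $O(s_\eps\log(nd))$ cannot be computed in polynomial time.
\end{corollary}

\subsection{Unbounded $k$}

We reduce from the problem of deciding whether a graph $(V,E)$ has an independent set of size $k\ge2$. This problem is NP-complete, it is W[1]-hard~\cite{DF}, and under the Exponential Time Hypothesis (ETH) it cannot be solved in time $f(k)|V|^{o(k)}$ for any computable $f$~\cite{CHKX}. After adding a vertex adjacent to all others, we may assume that no vertex is isolated.

Fix $\gamma\in(0,1)$, and let $z=|V|+|E|$ and $M=z^{\lceil2/\gamma\rceil}$. The coordinates are indexed by $V\times[M]$. The set $\PP$ consists of all unit vectors $e_{v,m}$ and, for each edge $vv'$, the \emph{edge point} $\frac12\sum_m(e_{v,m}+e_{v',m})$. Since $n\le Mz$, we have $n^{1-\gamma}|E|<M^{1-\gamma}z^2\le M$.

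Suppose there is no independent set of size $k$. Among any $k$ unit vectors, two then have equal or adjacent vertices, and their midpoint is dominated by an edge point. By Lemma~\ref{lem:dual}, the edge points form a $(k,0)$-regret set. Hence $n^{1-\gamma}s_0<M$.

Suppose instead that $U$ is an independent set of size $k$. Under the preference $\sum_{v\in U}e_{v,m}$, there are $k$ unit vectors of score $1$, all with second index $m$, and every other point has score at most $1/2$. So a set with regret ratio below $1/2$ contains a unit vector for every $m$, and has at least $M$ points. Comparing the size of an algorithm's output with $M$ gives the following.

\begin{theorem}\label{thm:k}
Fix $\gamma\in(0,1)$. Consider an algorithm that, given $\PP$ and $k$, returns at most $n^{1-\gamma}s_0$ points with regret ratio below $1/2$. It cannot run in polynomial time unless $\mathrm{P}=\mathrm{NP}$. For computable $f$, it cannot run in time $f(k)(nd)^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, or in time $f(k)(nd)^{o(k)}$ unless ETH fails.
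\end{theorem}

\section{Regret Approximation using Greedy Covering}
\label{sec:alg}

We now match Theorem~\ref{thm:hard}. In this section $k$, $\eps\in[0,1)$ and $\delta\in(0,1)$ are arbitrary. By Lemma~\ref{lem:dual}, we need a small set that $\alpha\beta$-covers every group. We build the convex combinations for all groups at once. Each round adds one point to $\QQ$, and each group decides for itself how much weight to give that point.

There are two difficulties. The ratios between coordinates of different points are unbounded, and the usual bounds for multiplicative weights depend on these ratios. We therefore cap the credit that one point can earn in one coordinate; an optimal solution loses nothing by this. Also, for $k>1$ we do not know which point of $\conv(S)$ should be covered. We postpone this choice by keeping a separate account for each member of $S$.

\subsection{Moves and their gains}

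Fix a group $S=\{p_1,\dots,p_k\}$. It keeps a \emph{weight} $w$ and \emph{credits} $X_{ij}$, for $i\in[k]$ and $j\in[d]$. All are initially zero. A \emph{move} for $S$ with a point $q\in\PP$ consists of a number $\lambda\in[0,1]$, a probability vector $\nu$ on $[k]$, and numbers $Z_{ij}$ such that
\begin{equation}\label{eq:move}
0\le Z_{ij}\le\nu_i\quad\text{for all }i,j,\qquad\qquad
\alpha\sum_{i=1}^kZ_{ij}\,p_{ij}\le\lambda q_j\quad\text{for all }j .
\end{equation}
Making the move adds $\lambda$ to $w$ and $Z_{ij}$ to $X_{ij}$. The group is \emph{settled} if $\sum_i\min_jX_{ij}>\beta w$. Its \emph{potential} is
\[
\Phi_S=\beta^{-\beta w}\prod_{i=1}^k\ \sum_{j=1}^d\beta^{X_{ij}} .
\]

\begin{lemma}\label{lem:settled}
If $S$ is not settled, then $\Phi_S\ge1$. If $S$ is settled and all its moves were made with points of $\QQ$, then $\QQ$ $\alpha\beta$-covers $S$.
\end{lemma}

\begin{proof}
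Let $m_i=\min_jX_{ij}$ and $m=\sum_im_i$. Then $\Phi_S\ge\beta^{m-\beta w}$, which proves the first claim.

Now suppose $m>\beta w$, and let $y=\sum_i(m_i/m)p_i\in\conv(S)$. Let the $t$-th move use the point $q^{(t)}$ with weight $\lambda_t$. Summing~\eqref{eq:move} over the moves gives $\sum_t\lambda_tq^{(t)}\ge\alpha my$. If $w>0$, dividing by $w=\sum_t\lambda_t$ gives a point of $\conv(\QQ)$ that is at least $\alpha\beta y$. If $w=0$, then $y=0$ and any point of $\QQ$ will do.
\end{proof}

For the current credits, let $u_{ij}=\beta^{X_{ij}}/\sum_{j'}\beta^{X_{ij'}}$. The \emph{gain} of a move is
\[
\delta\sum_{i,j}u_{ij}Z_{ij}\ -\ \lambda\,\beta\ln(1/\beta).
\]
Let $g(S,q)$ be the largest gain of a move with $q$. It is the value of a linear program with $O(kd)$ variables and constraints. We have $0\le g(S,q)\le\delta$, where the lower bound comes from $\lambda=0$ and $Z=0$.

\begin{lemma}\label{lem:drop}
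A move with gain $g\ge0$ multiplies $\Phi_S$ by at most $1-g$.
\end{lemma}

\begin{proof}
Put $x=\lambda\beta\ln(1/\beta)$ and $y=\delta\sum_{i,j}u_{ij}Z_{ij}$, so that $g=y-x$ and $0\le x\le y<1$. Draw $j_1,\dots,j_k$ independently with $\Pr[j_i=j]=u_{ij}$, and let $z=\sum_iZ_{ij_i}$. The move multiplies $\Phi_S$ by exactly $e^x\,\mathbb{E}[\beta^z]$. Since $0\le z\le\sum_i\nu_i=1$, convexity gives $\beta^z\le1-\delta z$. Hence the factor is at most
\[
e^x(1-y)\ \le\ \frac{1-y}{1-x}\ =\ 1-\frac{g}{1-x}\ \le\ 1-g .\qedhere
\]
\end{proof}

The next lemma is the heart of the analysis. Its bound depends neither on $k$ and $d$ nor on the magnitudes of the coordinates.

\begin{lemma}\label{lem:gain}
Let $\QQ^*$ be a $(k,\eps)$-regret set. For every group $S$, whatever its current credits are,
\[
\sum_{q\in\QQ^*}g(S,q)\ \ge\ I .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}, there are probability vectors $(\lambda_q)_{q\in\QQ^*}$ and $\nu$ such that
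\[
v:=\sum_{q\in\QQ^*}\lambda_qq\ \ge\ \alpha\sum_i\nu_ip_i .
\]
Define the share of $q$ in coordinate $j$ by $f_{qj}=\lambda_qq_j/v_j$ if $v_j>0$, and by $f_{qj}=\lambda_q$ otherwise. Then $f_{qj}\in[0,1]$ and $\sum_qf_{qj}=1$. Put $Z^q_{ij}=\nu_if_{qj}$. The triple $(\lambda_q,\nu,Z^q)$ is a move with $q$, because
\[
\alpha\sum_iZ^q_{ij}\,p_{ij}\ \le\ f_{qj}v_j\ \le\ \lambda_qq_j .
\]
The gains of these moves add up to
$\delta\sum_i\nu_i\sum_ju_{ij}-\beta\ln(1/\beta)=I$.
\end{proof}

\subsection{Approximation algorithms}

Algorithm~\ref{alg} has an integer parameter $K\ge1$, which balances the dependence on $n$ against the dependence on $d$. Let $h(g)=1-(1-g)^K$. The algorithm does not need to know $s_\eps$, and it may choose the same point in several rounds.

\begin{algorithm}[ht]
\caption{RMS\_Cover}\label{alg}
Input: points $\PP$, rank $k$, error $\eps$, slack $\delta$, integer $K\ge1$.\\
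Output: a $(k,\eps\oplus\delta)$-regret set $\QQ$.
\begin{algorithmic}[1]
\State $\QQ:=\emptyset$; \ $\mathcal{S}:=$ all groups, with zero weights and credits
\While{$\mathcal{S}\neq\emptyset$}
\State choose $q\in\PP$ that maximizes $\sum_{S\in\mathcal{S}}\Phi_S^K\,h(g(S,q))$
\State $\QQ:=\QQ\cup\{q\}$
\State for each $S\in\mathcal{S}$, make a move with $q$ of gain $g(S,q)$
\State remove the settled groups from $\mathcal{S}$
\EndWhile
\State \Return $\QQ$
\end{algorithmic}
\end{algorithm}

\mpar{Analysis}
The output is a $(k,\eps\oplus\delta)$-regret set by Lemmas~\ref{lem:settled} and~\ref{lem:dual}. To bound the number of rounds, let $\Psi=\sum_{S\in\mathcal{S}}\Phi_S^K$ and $\rho=h(I)$.

\begin{lemma}\label{lem:round}
A round that chooses $q$ decreases $\Psi$ by at least $\sum_{S\in\mathcal{S}}\Phi_S^K\,h(g(S,q))$. For some $q\in\PP$, this sum is at least $\rho\Psi/s_\eps$.
\end{lemma}

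\begin{proof}
The first claim follows from Lemma~\ref{lem:drop}. The function $h$ is concave and increasing on $[0,1]$ with $h(0)=0$, so $h(g)\ge\rho\min\{1,g/I\}$. Let $\QQ^*$ be a $(k,\eps)$-regret set of size $s_\eps$. Lemma~\ref{lem:gain} gives $\sum_{q\in\QQ^*}h(g(S,q))\ge\rho$ for every $S$. Multiply by $\Phi_S^K$, sum over $\mathcal{S}$, and average over $q\in\QQ^*$.
\end{proof}

The initial value $\Psi_0$ of $\Psi$ is at most $n^kd^{kK}$. After $T$ rounds, $\Psi\le\Psi_0e^{-\rho T/s_\eps}$. As long as $\mathcal{S}$ is nonempty, $\Psi\ge1$ by Lemma~\ref{lem:settled}. So the number of rounds, and hence $|\QQ|$, is at most
\begin{equation}\label{eq:rounds}
1+\frac{k(\ln n+K\ln d)}{\rho}\,s_\eps .
\end{equation}
For $K=1$ we have $\rho=I$. For $K=\lceil2/\delta^2\rceil$ we have $KI\ge1$, so $\rho\ge1-1/e>1/2$. We run the algorithm with both values and keep the smaller output.

\mpar{Bit complexity}
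Let the input, including $\eps$ and $\delta$, be rational. The number of rounds is polynomial, and a round solves at most $n^{k+1}$ linear programs. The polytope~\eqref{eq:move} does not change from round to round, so its vertices have bit length polynomial in the input length. We use only vertices as moves. All weights and credits are then rationals of polynomial length, and the test for being settled is exact.

The objective coefficients and the ratios $\Phi_S^K/\Psi$ may be irrational. They can be computed to within $\xi$ with an overhead polynomial in the input length, $1/\delta$ and $\log(1/\xi)$. Round the coefficients $\delta u_{ij}$ down and $\beta\ln(1/\beta)$ up. An optimal move for the rounded objective then has true gain at least $\max\{0,\,g(S,q)-(kd+1)\xi\}$. Since $h$ is $K$-Lipschitz, polynomially many bits of precision ensure that each round multiplies $\Psi$ by at most
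\[
1-\frac{\rho}{s_\eps}+\frac{\rho^2}{3n^2}\ \le\ e^{-\rho/s_\eps}.
\]
Here we used $s_\eps\le n$ and $e^{-x}\ge1-x+x^2/3$ on $[0,1]$. So~\eqref{eq:rounds} holds unchanged, and we have proved our main algorithmic result.

\begin{theorem}\label{thm:alg}
Given $n$ points $\PP$ in $\XX\subset\mathbb{R}^d$, an integer $k\ge1$, $\eps\in[0,1)$ and $\delta\in(0,1)$, one can deterministically compute a $(k,\eps\oplus\delta)$-regret set of size at most
\[
1+k\,s_\eps\cdot\min\left\{\frac{\ln(nd)}{I(\delta)},\ \ 2\ln n+2\Bigl\lceil\frac{2}{\delta^2}\Bigr\rceil\ln d\right\}.
\]
The running time is $n^k$ times a polynomial in the input length and $1/\delta$.
\end{theorem}

\mpar{A faster algorithm for $k=1$}
Here we count arithmetic operations, including exponentials and logarithms. A group is now a single point $p$. For a given $\lambda$, the best move has $Z_j=\min\{1,\lambda q_j/(\alpha p_j)\}$, with $Z_j=1$ if $p_j=0$. The gain is thus a piecewise linear function of $\lambda$ with at most $d$ breakpoints, and $g(S,q)$ can be computed in $O(d\log d)$ time.

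Take $K=\lceil2/\delta^2\rceil$, and let $r$ be a guess for $s_\eps$. We replace line~3 by sampling. Draw $\lceil Cr\ln n\rceil$ groups independently from $\mathcal{S}$ with probabilities $\Phi_S^K/\Psi$, where $C$ is a large constant. Choose the point $q$ with the largest sample mean of $h(g(S,q))$. A round now takes $O(r\,nd\log n\log d)$ time, and it still never increases $\Psi$.

Let $\bar h(q)$ be the true mean, and suppose $r\ge s_\eps$. By Lemma~\ref{lem:round}, some point has $\bar h\ge1/(2r)$. The sampled values lie in $[0,1]$. By the Chernoff bound, with probability at least $1/2$, that point has sample mean at least $1/(4r)$ while every point with $\bar h<1/(8r)$ has a sample mean below $1/(4r)$. In this event the round multiplies $\Psi$ by at most $1-1/(8r)$. So each round multiplies the expectation of $\Psi$ by at most $1-1/(16r)$. After $T_r=\lceil16r(\ln\Psi_0+3)\rceil$ rounds, Markov's inequality gives $\Pr[\mathcal{S}\ne\emptyset]\le e^{-3}<1/8$.

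We run this procedure from scratch for $r=1,2,4,\dots$, allowing $T_r$ rounds each time, until a run finishes. The time bound grows by a factor $4$ from one run to the next, and once $r\ge s_\eps$ each run fails with probability less than $1/8$. The expected time and size are therefore within a constant factor of the bounds for $r=s_\eps$.

\begin{theorem}\label{thm:fast}
Let $k=1$ and $R=\log n+\delta^{-2}\log d$. A randomized algorithm always returns a $(1,\eps\oplus\delta)$-regret set. The expected size of the set is $O(R\,s_\eps)$, and the expected running time is $O(nd\,s_\eps^2\,R\log n\log d)$.
\end{theorem}

\mpar{Min-error RMS}
Given $r$ and $\delta$, try the values $\eps=0,\delta/2,\delta,3\delta/2,\dots$ below $1$ in increasing order. For each, run Algorithm~\ref{alg} with slack $\delta/2$ and $K=\lceil8/\delta^2\rceil$, and abort the run if it needs more than $1+2kr(\ln n+K\ln d)$ rounds. By~\eqref{eq:rounds}, every run with $\eps\ge\ell(r)$ finishes. So the first run that finishes has $\eps\le\ell(r)+\delta/2$. If none finishes, then $\ell(r)>1-\delta/2$ and we return any point.

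\begin{corollary}\label{cor:err}
Given $\PP$, $k$, $r$ and $\delta$, a set $\QQ$ of $O(kr(\log n+\delta^{-2}\log d))$ points with $\ell_k(\QQ)\le\ell(r)+\delta$ can be computed within the time bound of Theorem~\ref{thm:alg}.
\end{corollary}

\mpar{Remark}
By Lemma~\ref{lem:dual}, the $(1,\eps)$-regret sets of $\PP$ are exactly its $\frac{\eps}{1-\eps}$-convex Pareto sets~\cite{DY}, with all objectives maximized. Theorems~\ref{thm:hard} and~\ref{thm:alg} thus also give the bicriteria threshold for smallest convex Pareto sets of explicitly given points, when the number of objectives is unbounded.

\section{Related Work}

The RMS problem is NP-hard already in three dimensions~\cite{AKSS,Cao}. In constant dimension, coresets give regret sets of optimal worst-case size~\cite{AKSS,Cao,XWLLL}, and discretizing the preferences gives approximations relative to the optimum of the given instance~\cite{AKSS,ANZD,KS}. The worst-case sizes and the discretizations are exponential in $d$. Liao et al.~\cite{LLOW} handle high-dimensional data under the assumption that each user cares about few attributes.

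The closest earlier guarantee in unrestricted dimension comes from the reweighting method of Clarkson~\cite{Cla} and Br\"onnimann and Goodrich~\cite{BG}. For fixed $k$, a preference with regret above $\eps$ can be found by solving one linear program per group. With this test, their method yields a $(k,\eps)$-regret set of size $O(d\,s_\eps\log(d\,s_\eps))$ in randomized polynomial time. It needs no slack and remains preferable when $d$ is small. Blum, Har-Peled and Raichel~\cite{BHR} obtain dimension-free bounds for a related problem, in which the error is the Euclidean Hausdorff distance between convex hulls in the unit ball. That additive error does not control the relative error of every preference.

Our algorithm builds on several known ideas. Greedy descent on an exponential potential is the basis of Young's oblivious rounding~\cite{You} and of boosting~\cite{FS}. The sparsity of the solutions they produce depends on the range of the matrix entries, and Klein and Young~\cite{KY} proved a matching worst-case lower bound that includes the factor $\delta^{-2}\log d$. Their bound concerns the existence of sparse solutions, while Theorem~\ref{thm:hard} concerns finding one when it exists. Capping a contribution at the demand is standard for covering integer programs~\cite{Dob}. Bhaskara, Suresh and Zadimoghaddam~\cite{BSZ} measure the progress of an exponential potential against the columns of an unknown sparse solution, as we do in Lemma~\ref{lem:gain}. For a single nonnegative linear system with an $s$-sparse solution, they find an $O(s/\delta^3)$-sparse solution with relative $\ell_1$ error $\delta$. For RMS we need a guarantee in every coordinate, for many systems that share one support, and for $k>1$ the right-hand sides are unknown.

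The reduction uses the framework for set cover developed by Lund and Yannakakis~\cite{LY}, Feige~\cite{Fei}, Moshkovitz~\cite{Mos}, and Dinur and Steurer~\cite{DS}. Lemma~\ref{lem:tests} is a form of the list agreement soundness of~\cite{Mos}. Building a large gadget from small ones by hashing and splitting is due to Naor, Schulman and Srinivasan~\cite{NSS}.

\section{Conclusion}

For every fixed $k$, regret minimizing sets can be approximated in any dimension in polynomial time, with a ratio logarithmic in the size of the data. For $\delta<\min\{\eps,1/2\}$, the ratio $k\ln(nd)/I(\delta)$ is asymptotically the best possible unless $\mathrm{P}=\mathrm{NP}$. When $k$ is unbounded too, essentially no approximation is possible.

Two questions remain. First, the algorithm works for every slack, but the lower bound needs $\delta<\eps$, that is, a final regret ratio below $2\eps-\eps^2$. Some restriction is necessary, since the case $k=1$, $\eps=0$ can be solved exactly by linear programming. What is the best ratio for regret $t\eps$ with $t\ge2$? Second, Theorem~\ref{thm:hard} is sharp as a function of $nd$, but it does not treat $n$ and $d$ separately. Is the term $\log n$ in Theorem~\ref{thm:alg} necessary when $d$ is much smaller than $n$?

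\appendix
\section{Constructing the Gadget}
\label{app}

We prove Lemma~\ref{lem:gadget}. We use the Chernoff bound in the following standard form, derandomized by the method of conditional probabilities~\cite{Rag}.

\begin{quote}
Let $\Omega$ be an explicitly given finite multiset with the uniform distribution, and let $0<\eta<1$. Suppose we are given $J\ge2$ events in $\Omega$, each of probability at most $p_0$. In deterministic time polynomial in $|\Omega|$, $J$, $1/p_0$ and $1/\eta$, one can find a multiset of $O(\eta^{-2}p_0^{-1}\log J)$ elements of $\Omega$ in which the frequency of each event is within $\eta p_0$ of its probability.
\end{quote}

\mpar{Constants}
For $0<\beta'<\beta$ and $D\ge2$, let
\[
\kappa=\beta'\ln\beta'+(D-\beta')\ln\frac{D-\beta'}{D-1}.
\]
This is $D$ times the relative entropy of a Bernoulli$(\beta'/D)$ variable with respect to a Bernoulli$(1/D)$ variable. As $D\to\infty$, it tends to $\beta'\ln\beta'+1-\beta'=I(1-\beta')$. Recall that $\alpha<\beta$. We can therefore fix a rational $\beta'$ close to $\beta$, then a large power of two $D$, and then a small rational $\eta>0$, such that
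\begin{equation}\label{eq:const}
\kappa<(1+\gamma)I,\qquad
\frac{\beta'/D+\eta}{1-\eta}<\frac{\beta}{D},\qquad
\frac{1/(D-1)+\eta}{1-\eta}<\frac{\beta}{\alpha D}.
\end{equation}

\mpar{Construction}
Take the smallest field of characteristic two with at least $\max\{W,D\}$ elements. Evaluate every polynomial of degree at most $c$ at $W$ fixed distinct points, and keep the first $\log_2D$ bits of each value. This gives a multiset $\Omega$ of $e^{O(c\log c)}$ vectors in $[D]^W$, in which any $c+1$ coordinates are independent and uniform.

It suffices to treat sets $T$ of size exactly $c$, since a smaller set can be extended. For such a set and a map $\tau:T\to[D]$, let $\mathcal{E}_{T,\tau}$ be the event that $y_w=\tau(w)$ for at most $\beta'c/D$ indices $w\in T$. The number of these indices is binomial with parameters $c$ and $1/D$. So all the events $\mathcal{E}_{T,\tau}$ have the same probability $p_0$. Stirling's formula, applied to the probability of exactly $\lfloor\beta'c/D\rfloor$ matches, gives
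\[
p_0\ \ge\ \exp\bigl(-\kappa c/D-O(\log c)\bigr).
\]
Apply the quoted result to all events $\mathcal{E}_{T,\tau}$ and $\mathcal{E}_{T,\tau}\cap\{y_w=j\}$, where $w\in[W]$ and $j\in[D]$, and let $Y$ be the resulting multiset. There are $e^{O(c\log c)}$ events, so this takes time $e^{O(c\log c)}$. By the first inequality in~\eqref{eq:const}, for large $c$,
\[
|Y|=O(p_0^{-1}c\log c)\le\exp\bigl((1+\gamma)Ic/D\bigr).
\]

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
It remains to verify (i) and (ii). Fix $T$ and $\tau$, write $\mathcal{E}=\mathcal{E}_{T,\tau}$, and first consider $\Omega$ conditioned on $\mathcal{E}$. For $w\in T$, symmetry among the indices of $T$ gives $\Pr[y_w=\tau(w)\mid\mathcal{E}]\le\beta'/D$, and the other $D-1$ values of $y_w$ are equally likely. For $w\notin T$, the coordinate $y_w$ is independent of $\mathcal{E}$ and hence uniform. Thus $\Pr[y_w=j\mid\mathcal{E}]\le1/(D-1)$ for all $w$ and $j$.

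In $Y$, the event $\mathcal{E}$ has frequency at least $(1-\eta)p_0$, and $\mathcal{E}\cap\{y_w=j\}$ has frequency at most $(\Pr[y_w=j\mid\mathcal{E}]+\eta)p_0$. Take the uniform distribution on the members of $Y$ that lie in $\mathcal{E}$. Under it, $y_w=j$ has probability at most
\[
\frac{\Pr[y_w=j\mid\mathcal{E}]+\eta}{1-\eta}.
\]
The last two inequalities in~\eqref{eq:const} now give (i) and (ii).
\end{proof}

\end{document}
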